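\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exas}[thm]{Examples}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\GE}{{\mathrm{GE}}}
\newcommand{\SK}{{\mathrm{SK}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\diag}{{\mathrm{diag}}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Integral Group Rings which are\\ Generalized Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the integral group ring of a finite abelian group $G$
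is generalized Euclidean precisely when $G\cong C_2^3$ or every Sylow subgroup
of $G$ is cyclic or of the form $C_p\times C_{p^n}$. The same condition,
imposed on $G/G'$, decides the question for every finite group without a
binary polyhedral quotient.
\end{abstract}

\section{Introduction}

Over a Euclidean ring every invertible matrix is a product of elementary and
diagonal matrices. Cohn \cite{cohn} called the rings with this property
\emph{generalized Euclidean}, or $\GE$-rings. For the integral group ring
$\ZZ G$ of a finite group $G$ only $2\times2$-matrices matter. By a theorem of
Blunck and Havlicek \cite{bh}, the property then says that the projective line
over $\ZZ G$ is connected.

The problem of deciding which rings $\ZZ G$ are generalized Euclidean goes
back to Dennis, Magurn, and Vaserstein \cite{dmv}. They proved, in particular,
that $\ZZ G$ is a $\GE$-ring when $G$ is cyclic. Guyot \cite{guyot} extended
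this to the homomorphic images of these rings, and Magurn \cite{magurn}
announced many further examples and non-examples. For abelian $G$ there is the
stable obstruction $\SK_1(\ZZ G)$, and the groups for which it vanishes are
known \cite{ados}. As far as we are aware, no classification has been
available even for abelian groups. The difficulty lies in the quotients $\ZZ$,
$\ZZ[i]$, and $\ZZ[e^{2\pi i/3}]$ of $\ZZ G$. They have only finitely many
units, and the congruence subgroups of $\SL_2$ over them are not governed by
stable $K$-theory.

We solve the problem for all finite abelian groups: $\ZZ G$ is a $\GE$-ring
precisely when $G\cong C_2^3$ or each Sylow subgroup of $G$ is cyclic or
isomorphic to some $C_p\times C_{p^n}$. Thus the stable obstruction gives the
right answer except for the groups $C_2^n$ with $n\geq4$. As in \cite{dmv}, we
adjoin the characters of $G$ one at a time. Our additional tool is the
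commutator of two elementary matrices whose off-diagonal entries have a
product that vanishes at all earlier characters. Such commutators supply the
part of a congruence subgroup that its own elementary matrices miss.

We then pass to non-abelian groups. The above condition on $G/G'$ is necessary
for every finite group $G$. It is also sufficient if $G$ has no binary
polyhedral quotient, for instance if $G$ has odd order. For the remaining
groups we prove necessity only.

\section{Preliminaries}\label{se:prelim}

All rings have a unit element, $R^*$ is the group of units of $R$, and $C_n$
is the cyclic group of order $n$. We write $[g,h]=ghg^{-1}h^{-1}$ and
\[
 x(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
 y(t):=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
These matrices, with $t\in R$, generate the group $\E_2(R)$. The ring $R$ is a
\emph{$\GE_n$-ring} if $\GL_n(R)$ is generated by elementary and diagonal
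matrices, and a \emph{$\GE$-ring} if this holds for all $n\geq2$. A
commutative ring is a $\GE_2$-ring exactly if $\SL_2(R)=\E_2(R)$.

The points of the projective line $\PP(R)$ are the submodules $R(a,b)$ of
$R^2$, where $(a,b)$ is the first row of a matrix in $\GL_2(R)$. Two points
are joined by an edge if they are spanned by the two rows of such a matrix. By
\cite[Theorem 3.2]{bh}, the connected component of $R(1,0)$ is its orbit under
$\E_2(R)$, and $\PP(R)$ is connected exactly if $R$ is a $\GE_2$-ring.

By an \emph{order} we mean a $\ZZ$-order in a finite-dimensional semisimple
$\QQ$-algebra. Semilocal rings have stable rank $1$, and an order $\Lambda$
has stable rank at most $2$. Hence
$\GL_n(\Lambda)=\E_n(\Lambda)\GL_2(\Lambda)$ for $n\geq2$; see
\cite[Chapter V]{bass}. So an order which is a $\GE_2$-ring is a $\GE$-ring,
and if it is also commutative, then $\SK_1(\Lambda)=0$.

Let $I$ be an ideal of a commutative ring $R$. We denote by $\Gamma(I)$ the
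kernel of $\SL_2(R)\to\SL_2(R/I)$, and by $N(I)$ the normal closure of $x(I)$
in $\E_2(R)$. For $I=aR$ we write $\Gamma(a)$ and $N(a)$. We have
$y(I)\subset N(I)\subset\Gamma(I)$ and
\begin{equation}\label{eq:rules}
 N(I+J)=N(I)N(J),\qquad [\Gamma(I),\Gamma(J)]\subset\Gamma(IJ).
\end{equation}
A surjective ring homomorphism $\varphi$ maps $N(I)$ onto $N(\varphi(I))$. The
next lemma is standard.

\begin{lem}\label{le:finite}
Let $J\subset I$ be ideals of a commutative ring $R$ with $R/J$ finite. Then
$\Gamma(I)=N(I)\Gamma(J)$, and $\E_2(R)$ maps onto $\SL_2(R/J)$.
\end{lem}
\begin{proof}
It suffices to show $\Gamma(I)=N(I)$ for every ideal $I$ of a finite ring, and
we may assume this ring to be local. For the unit ideal this is Gaussian
elimination. Otherwise a matrix in $\Gamma(I)$ with upper left entry $a$ lies
in $y(I)\,\diag(a,a^{-1})\,x(I)$. One such matrix is
$y(1)x(1-a)y(-1)\in N(I)$. So all of them lie in $N(I)$.
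\end{proof}

\begin{lem}\label{le:projection}
Let $\Lambda$ be an order in $C\times B$, where $C$ is commutative, and let
$\Lambda_C$ be its image in $C$. If $\Lambda$ is a $\GE_2$-ring, then so is
$\Lambda_C$.
\end{lem}
\begin{proof}
Choose an integer $n\geq1$ with $n\Lambda_C\times\{0\}\subset\Lambda$. By
Lemma \ref{le:finite} it is enough to show that every
$g\in\Gamma(n\Lambda_C)$ lies in $\E_2(\Lambda_C)$. Now $(g,1)$ belongs to
$\GL_2(\Lambda)$, so it is a product of elementary and diagonal matrices. The
same is then true of $g$, and $\det g=1$.
\end{proof}

\section{Congruence Subgroups}\label{se:congruence}

In this section $\zeta_d$ is a primitive $d$-th root of unity and
$\cO=\ZZ[\zeta_d]$. We put $\omega:=\zeta_3$ and $\theta:=1-\omega$. We first
state the published results that will be needed.

\begin{rem}\label{re:bms}
Let $d\notin\{1,2,3,4,6\}$. Then $\QQ(\zeta_d)$ is totally imaginary and
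$\cO^*$ is infinite. Let $m$ be the number of roots of unity in $\cO$, and let
$I\neq0$ be an ideal. Define a divisor $r$ of $m$ by letting $v_p(r)$ be the
integer in $[0,v_p(m)]$ nearest to
\[
 \min_{\fp\mid p}\left\lfloor\frac{v_\fp(I)}{v_\fp(p)}-\frac1{p-1}\right\rfloor .
\]
Bass, Milnor, and Serre \cite{bms} proved that $\SK_1(\cO,I)$ is isomorphic to
the group $\mu_r$ of $r$-th roots of unity. The resulting homomorphism
$\kappa:\Gamma(I)\to\mu_r$ is surjective and trivial on $N(I)$. It sends a
matrix with first row $(a,b)$, $b\neq0$, to the power residue symbol
$(b/a)_r$.

By a theorem of Vaserstein \cite{vas} (see also Liehl \cite{liehl}), the group
generated by $x(I)$ and $y(\cO)$ has index $|\SK_1(\cO,I)|=r$ in
$\Gamma(I)y(\cO)$. This group is contained in $N(I)y(\cO)$, so that
$[\Gamma(I):N(I)]\leq r$. Therefore
\begin{equation}\label{eq:kernel}
 \ker\kappa=N(I).
\end{equation}
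In particular $\SL_2(\cO)=\E_2(\cO)$. The last equation also holds for the
five excluded values of $d$, since then $\cO$ is Euclidean.
\end{rem}

\begin{rem}\label{re:links}
Let $I$ be the ideal $(1+i)^3$ of $\ZZ[i]$, or one of the ideals $(2)$, $(3)$
of $\ZZ[\omega]$. Then the image of $\Gamma(I)$ in $\PSL_2(\cO)$ is the
fundamental group of a hyperbolic link complement in $S^3$; see the list of
Baker, Goerner, and Reid \cite{bgr}. Such a group is generated by meridians,
which are parabolic. Its abelianization is free, of rank equal to the number
of cusps.

For the ideal $(2)$ of $\ZZ[\omega]$ there are five cusps. Indeed,
$\SL_2(\cO)$ is transitive on the projective line over $\QQ(\omega)$, and its
upper triangular subgroup maps onto that of $\SL_2(\FF_4)$.
\end{rem}

\begin{lem}\label{le:small}
We have $\Gamma(s)=N(s)$ in the following cases: $\cO=\ZZ$ and $s=2,3,4$;
$\cO=\ZZ[i]$ and $s=1+i,(1+i)^3$; $\cO=\ZZ[\omega]$ and $s=\theta,2,3$.
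\end{lem}
\begin{proof}
For $s=2,3,4$ the quotient of $\PSL_2(\ZZ)$ by the normal closure of $x(s)$ is
the triangle group of type $(2,3,s)$. Its order is $6$, $12$, $24$,
respectively, which is also the order of $\SL_2(\ZZ/s)/\{\pm1\}$. So
$\Gamma(s)\subset\pm N(s)$. The same inclusion holds in the three cases of
Remark \ref{re:links}: since $\cO$ is a principal ideal domain, each parabolic
element of $\pm\Gamma(s)$ is conjugate in $\SL_2(\cO)$ to some $\pm x(t)$ with
$t\in s\cO$. The sign can be dropped, because $-1=(x(2)y(-1))^2\in N(2)$,
whereas $-1\notin\Gamma(s)$ for the other values of $s$ considered so far.

For $s=1+i$ and $s=\theta$ we have $\cO=\ZZ+s\cO$, whence
\begin{equation}\label{eq:overZ}
 \SL_2(\cO)=N(s)\,\SL_2(\ZZ).
\end{equation}
The group $\Gamma(s)\cap\SL_2(\ZZ)$ is the principal congruence subgroup of
level $2$ or $3$. By the first part it lies in $N(s)$.
\end{proof}

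At the next level we make use of commutators.

\begin{lem}\label{le:next}
The equation $\Gamma(\pi s)=N(\pi s)\,[N(\pi),N(s)]$ holds in each of the
following cases:
\begin{enumerate}\itemsep0pt
\item $\cO=\ZZ$, $\pi=2$, $s=4$.
\item $\cO=\ZZ[i]$, $\pi=1+i$, $s=(1+i)^3$.
\item $\cO=\ZZ[\omega]$, $\pi=\theta$, $s=3$.
\item $\cO=\ZZ[\omega]$, $\pi=2$, $s=2$.
\end{enumerate}
\end{lem}
\begin{proof}
Denote the right-hand side by $H$. It is normal in $\SL_2(\cO)$ and contained
in $\Gamma(\pi s)$. Put $V:=\Gamma(s)/H$ and $q:=|\cO/\pi\cO|$. As $\pi$ is a
prime dividing $s$, we have $[\Gamma(s):\Gamma(\pi s)]=q^3$. So we have to
show $|V|\leq q^3$.

By Lemma \ref{le:small}, $\Gamma(\pi)$ acts trivially on $V$ by conjugation.
In particular $V$ is abelian. By the same lemma, $V$ is generated by the
conjugates of the image $X$ of $x(s\cO)$, and $X\cong\cO/\pi\cO$.

In (a) and (b) the group $X$ has order $2$. It is centralized by
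$\Gamma(\pi)x(\cO)$, a subgroup of index $3$ in $\SL_2(\cO)$. Hence
$|V|\leq2^3$.

In (c) the group $V$ has exponent $3$, and $X$ is generated by $x(3)$. By
(\ref{eq:overZ}), $V$ is a quotient of the principal congruence subgroup of
level $3$ in $\SL_2(\ZZ)$, which is free of rank $3$. Hence $|V|\leq3^3$.

In (d) the group $V$ has exponent $2$. By Remark \ref{re:links}, its quotient
by the image of $\{\pm1\}$ has five generators. Hence $|V|\leq2^6=4^3$.
\end{proof}

Now let $d\geq2$ be arbitrary. For each prime $p$ dividing $d$ let $p^k$ be
the exact power of $p$ in $d$, and put
\begin{equation}\label{eq:delta}
 \pi_p:=1-\zeta_{p^k},\qquad \rho_p:=\frac{p\,(1-\zeta_p)}{\pi_p},\qquad
 \delta:=\prod_{p\mid d}\pi_p\,\rho_p .
\end{equation}
These elements of $\cO$ are determined up to units. Note that $\pi_p$ is a
uniformizer at every prime above $p$ and a unit at all other primes. A
\emph{splitting} $\delta=\alpha\beta$ is obtained by distributing the factors
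$\pi_p,\rho_p$ between $\alpha$ and $\beta$.

\begin{thm}\label{th:delta}
Let $d\geq2$ and $\cO=\ZZ[\zeta_d]$. Then $\Gamma(\delta)$ is generated by
$N(\delta)$ and the groups $[N(\alpha),N(\beta)]$, where $\delta=\alpha\beta$
runs through all splittings.
\end{thm}
\begin{proof}
The group $H$ generated in this way is normal in $\SL_2(\cO)$, and
$H\subset\Gamma(\delta)$ by (\ref{eq:rules}).

(a) For $d=2,3,4$ we have $\delta=4,\,3\theta,\,4$, respectively. The
assertion follows from Lemma \ref{le:small}, Lemma \ref{le:next} (c), and
Lemma \ref{le:next} (b), in this order.

(b) Let $d=6$. The factors of $\delta$ are $2,2,\theta,3$. So $H$ contains
\[
 [N(\theta),N(12)],\qquad [N(2),N(6\theta)],\qquad [N(4),N(3\theta)].
\]
We have $N(3)=N(12)N(3\theta)$ and $N(2)=N(6\theta)N(4)$. Therefore parts (c)
and (d) of Lemma \ref{le:next} give
\begin{equation}\label{eq:AB}
 HN(3\theta)=\Gamma(3\theta),\qquad HN(4)=\Gamma(4).
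\end{equation}
Put $A:=\Gamma(3\theta)/H$ and $B:=\Gamma(4)/H$. By (\ref{eq:AB}) these groups
commute, $A$ is generated by elements of order dividing $4$, and $B$ is
generated by elements of order dividing $9$. Their product is $\SL_2(\cO)/H$.
So $Y:=A\cap B=\Gamma(\delta)/H$ is central, and
\[
 A/Y\cong\SL_2(\cO/4\cO),\qquad B/Y\cong\SL_2(\cO/3\theta\cO).
\]

Suppose that $Y\neq1$. Since $Y$ is finitely generated and abelian, we can
factor out a subgroup of prime index and assume $Y\cong\ZZ/\ell$ with $\ell$
prime.

The group $A/Y$ has a normal $2$-subgroup with quotient $\SL_2(\FF_4)$. This
quotient is perfect and has Schur multiplier of order $2$. For odd $\ell$ it
follows that $H^2(A/Y,\ZZ/\ell)=0$. Then $Y$ is a direct factor of $A$, which
is impossible because $A$ is generated by $2$-elements.

The group $B/Y$ has a normal $3$-subgroup with quotient $\SL_2(\FF_3)$. This
quotient has abelianization of order $3$ and trivial Schur multiplier. For
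$\ell=2$ it follows that $H^2(B/Y,\ZZ/\ell)=0$. Then $Y$ is a direct factor of
$B$, which is impossible because $B$ is generated by $3$-elements. Thus $Y=1$.

(c) For all other $d$ we apply Remark \ref{re:bms} to $I=\delta\cO$. If
$p\mid d$ and $\fp\mid p$, then $v_\fp(\delta)/v_\fp(p)=1+1/(p-1)$. So $r$ is
the product of the primes dividing $d$. In view of (\ref{eq:kernel}) it
suffices to find, for each $p\mid d$, an element of $H$ on which
$\kappa^{r/p}$ is not trivial.

Let $0\neq u\in\delta\cO$ and $a:=1+u+u^2$. Whenever $st=u$, the matrix
$[x(s),y(t)]$ has first row $(a,-su)$. For $s=1$ it lies in $N(\delta)$,
whence $(-u/a)_p=1$. For $s=\pi_p$ it lies in $H$, and the value of
$\kappa^{r/p}$ on it is therefore $(\pi_p/a)_p$. Since $\pi_p$ is a unit
outside $p$ and there are no real places, Hilbert's reciprocity law shows that
this value equals, up to inversion,
\begin{equation}\label{eq:hilbert}
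 \prod_{\fp\mid p}(a,\pi_p)_\fp ,
\end{equation}
where the factors are the local Hilbert symbols of exponent $p$.

Fix a prime $\fp_0$ above $p$, and put $\varepsilon:=1-\zeta_p$. Choose $w$ in
the completion $\cO_{\fp_0}$ such that $T^p-T-w$ is irreducible over the
residue field, and let $a_0:=1+\varepsilon^pw$. From
\[
 \varepsilon^{-p}\big((1+\varepsilon T)^p-a_0\big)\equiv T^p-T-w
 \pmod{\varepsilon}
\]
we see that a $p$-th root of $a_0$ generates an unramified extension of degree
$p$. The uniformizer $\pi_p$ is not a norm from this extension, so
$(a_0,\pi_p)_{\fp_0}\neq1$. By Hensel's lemma, $a_0=1+u_0+u_0^2$ for some
$u_0\in\varepsilon^p\cO_{\fp_0}=\delta\cO_{\fp_0}$. Now choose $u\in\delta\cO$
close to $u_0$ at $\fp_0$ and close to $0$ at the other primes above $p$. Then
exactly one factor in (\ref{eq:hilbert}) differs from $1$.
\end{proof}

For matrices of size at least $3$, commutators of congruence subgroups were
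studied by Mason and Stothers \cite{ms}. Part (c) uses the phenomenon,
familiar from that setting, that such a commutator can have a non-trivial
class in the relative group $\SK_1$.

\section{Abelian Groups}

Let $G$ be a finite abelian group. A character $\chi$ of order $d$ extends to
a surjection $\ZZ G\to\ZZ[\zeta_d]$. Two characters are Galois conjugate
exactly if they have the same kernel in $G$. For a set $S$ of pairwise
non-conjugate characters we let $\Lambda_S$ be the image of $\ZZ G$ in
$\prod_{\chi\in S}\chi(\ZZ G)$. If $S$ meets every conjugacy class, then
$\Lambda_S\cong\ZZ G$.

The following lemma is the induction step. It refines the method of
\cite{dmv}, of which there is an account in \cite{guyot}.

\begin{lem}\label{le:step}
Let $\chi\in S$, $S':=S\setminus\{\chi\}$, and $\cO:=\chi(\ZZ G)$. Let
$\lambda\in\ZZ G$ satisfy $\chi(\lambda)\neq0$ and $\psi(\lambda)=0$ for all
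$\psi\in S'$. Suppose that the subgroup $\Gamma(\chi(\lambda))$ of
$\SL_2(\cO)$ is generated by $N(\chi(\lambda))$ and the groups
$[N(\chi(\alpha)),N(\chi(\beta))]$ with $\alpha,\beta\in\ZZ G$,
$\alpha\beta=\lambda$. If $\Lambda_{S'}$ is a $\GE_2$-ring, then so is
$\Lambda_S$.
\end{lem}
\begin{proof}
The ring $\Lambda_S\subset\Lambda_{S'}\times\cO$ maps onto both factors. Put
\[
 I:=\{t\in\cO\mid(0,t)\in\Lambda_S\},\qquad
 H:=\{g\in\SL_2(\cO)\mid(1,g)\in\E_2(\Lambda_S)\}.
\]
Then $I$ is an ideal containing $\chi(\lambda)$. The group $H$ is normalized
by $\E_2(\cO)$ and contains $x(I)$, so it contains $N(I)$.

Let $\alpha\beta=\lambda$. By (\ref{eq:rules}), the subgroup
$[N(\alpha\Lambda_S),N(\beta\Lambda_S)]$ of $\E_2(\Lambda_S)$ has trivial
image over $\Lambda_{S'}$. Its image over $\cO$ is
$[N(\chi(\alpha)),N(\chi(\beta))]$, which therefore lies in $H$. The
hypothesis now yields $\Gamma(\chi(\lambda))\subset H$, and Lemma
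\ref{le:finite} gives $\Gamma(I)\subset H$.

As $\Lambda_{S'}$ is a $\GE_2$-ring, any matrix in $\SL_2(\Lambda_S)$ can be
brought to the form $(1,g)$ by multiplying with an element of
$\E_2(\Lambda_S)$. Then $g\in\Gamma(I)\subset H$.
\end{proof}

We also need one obstruction which is invisible in $\SK_1$. The group $W$ in
the next proof is a cube group in the sense of Host and Kra \cite{hk}.

\begin{lem}\label{le:cube}
The ring $\Lambda:=\ZZ[C_2^4]$ is not a $\GE_2$-ring.
\end{lem}
\begin{proof}
(a) Consider the following descending chain of normal subgroups of
$\SL_2(\ZZ)$:
\[
 F_j:=\Gamma(2^j)\quad(0\leq j\leq3),\qquad
 F_4:=N(16)\,[\Gamma(2),\Gamma(8)]\,[\Gamma(4),\Gamma(4)].
\]
It satisfies $[F_i,F_j]\subset F_{\min\{i+j,4\}}$. We claim that
$F_4\neq\Gamma(16)$.

The group $\Gamma(2)$ is the direct product of $\{\pm1\}$ and the free group
on $a:=x(2)$ and $b:=y(2)$. So there is a homomorphism $\varphi$ from
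$\Gamma(2)$ onto the dihedral group of order $16$ which kills $-1$ and takes
$a,b$ to reflections whose product $r$ has order $8$. The group
$\Gamma(4)=N(4)$ is generated by squares of elements of $\Gamma(2)$, and
$N(8)$ is generated by fourth powers. Hence
$\varphi(\Gamma(4))\subset\langle r^2\rangle$. By Lemma \ref{le:next} (a),
$\varphi(\Gamma(8))$ lies in the centre $\langle r^4\rangle$. It follows that
$\varphi(F_4)=1$.

On the other hand,
\[
 [a,b]=\begin{pmatrix}21&-8\\8&-3\end{pmatrix}
\]
is a scalar matrix modulo $8$, so it commutes with $a$ modulo $16$. Thus
$c:=[a,[a,b]]$ lies in $\Gamma(16)$. But $\varphi(c)=[\varphi(a),r^2]=r^4\neq1$,
so $c\notin F_4$.

(b) Let $g_1,\dots,g_4$ be a basis of $C_2^4$. For $U\subset\{1,2,3,4\}$ let
$\chi_U$ be the character with $\chi_U(g_i)=-1$ exactly for $i\in U$. These
characters embed $\SL_2(\Lambda)$ in $\SL_2(\ZZ)^{16}$. The elements
$e_T:=\prod_{i\in T}(1-g_i)$ form a $\ZZ$-basis of $\Lambda$. We have
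$\chi_U(e_T)=2^{|T|}$ if $T\subset U$, and $\chi_U(e_T)=0$ otherwise.

For $w\in\SL_2(\ZZ)$ let $w^{(T)}$ be the tuple with entry $w$ at all
$U\supset T$ and entry $1$ elsewhere. Put
$W_T:=\{w^{(T)}\mid w\in F_{|T|}\}$. This group contains $x(e_T)$ and
$y(e_T)$, and $[W_T,W_U]\subset W_{T\cup U}$. List the subsets as
$T_1,\dots,T_{16}$ by non-decreasing size. Downward induction on $j$ shows
that $W_{T_j}\cdots W_{T_{16}}$ is a group which is normalized by every $W_T$.
In particular, $W:=W_{T_1}\cdots W_{T_{16}}$ is a group containing
$\E_2(\Lambda)$.

Suppose that an element $w_1^{(T_1)}\cdots w_{16}^{(T_{16})}$ of $W$ has entry
$1$ at $T_1,\dots,T_{15}$. Looking at these entries in turn, we get
$w_1=\dots=w_{15}=1$. So the last entry lies in $F_4$. Therefore
$c^{(T_{16})}\notin W$. But $c^{(T_{16})}\in\SL_2(\Lambda)$, because
$c\in\Gamma(16)$.
\end{proof}

We can now settle the abelian case.

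\begin{thm}\label{th:abelian}
Let $G$ be a finite abelian group. Then $\ZZ G$ is a $\GE$-ring if, and only
if, one of the following conditions holds:
\begin{itemize}\itemsep0pt
\item[\rm(i)] For every prime $p$, the Sylow $p$-subgroup of $G$ is cyclic or
isomorphic to $C_p\times C_{p^n}$ for some $n\geq1$.
\item[\rm(ii)] $G\cong C_2^3$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Assume (i). We show by induction on $|S|$ that $\Lambda_S$ is a
$\GE_2$-ring whenever $S$ contains the trivial character. For $|S|=1$ we have
$\Lambda_S=\ZZ$. Otherwise choose $\chi\in S$ of largest order $d\geq2$.

Let $p\mid d$, let $p^k$ be the exact power of $p$ in $d$, and let $G_p$ be
the Sylow $p$-subgroup. By (i), the group $\overline G_p:=G_p/G_p^{p^k}$ has
order at most $p^{k+1}$. So the kernel of $\chi$ on $\overline G_p$ has order
$1$ or $p$. Let $h_p\in G_p$ represent a generator of this kernel, and choose
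$g_p\in G_p$ with $\chi(g_p)=\zeta_{p^k}$. Then $g_p$ and $h_p$ generate
$\overline G_p$. Define
\[
 \alpha_p:=1-g_p,\qquad
 \beta_p:=\Big(\sum_{j=0}^{p-1}h_p^j\Big)
          \Big(\sum_{j=0}^{p^{k-1}-1}g_p^j\Big),\qquad
 \lambda:=\prod_{p\mid d}\alpha_p\beta_p .
\]
In the notation of (\ref{eq:delta}), $\chi(\alpha_p)=\pi_p$,
$\chi(\beta_p)=\rho_p$, and $\chi(\lambda)=\delta$. So every splitting of
$\delta$ comes from a factorization of $\lambda$.

Let $\psi\in S$ satisfy $\psi(\lambda)\neq0$. For each $p\mid d$ there are two
possibilities: either the restriction of $\psi$ to $G_p$ has order greater
than $p^k$, or it factors through $\overline G_p$. In the second case
$\psi(h_p)^p=1$, and $\psi(\beta_p)\neq0$ forces $\psi(h_p)=1$. Then
\[
 0\neq\psi(\alpha_p\beta_p)=p\,\big(1-\psi(g_p)^{p^{k-1}}\big),
\]
so $\psi(g_p)$ has order $p^k$, and $\psi$ and $\chi$ have the same kernel on
$G_p$. In both cases $p^k$ divides the order of $\psi$. By the choice of
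$\chi$, this order equals $d$, and only the second case occurs. Hence $\psi$
and $\chi$ have the same kernel in $G$, i.e., $\psi=\chi$.

By Theorem \ref{th:delta}, all hypotheses of Lemma \ref{le:step} are met. This
completes the induction.

(b) Assume (ii), and let $g_1,g_2,g_3$ be a basis of $G$. We use the same
induction, this time with
\[
 \lambda:=\prod_{j=1}^3\big(1+\chi(g_j)g_j\big).
\]
Every character other than $\chi$ vanishes at $\lambda$, and $\chi$ takes the
value $2$ on each factor. By Lemma \ref{le:next} (a), Lemma \ref{le:step}
applies again.

(c) Conversely, let $\ZZ G$ be a $\GE$-ring. Then $\SK_1(\ZZ G)=0$. By a
theorem of Alperin, Dennis, Oliver, and Stein \cite{ados}, this happens
exactly if $G$ satisfies (i) or $G\cong C_2^n$ for some $n$. For $n\geq4$ the
ring $\ZZ[C_2^4]$ is the image of $\ZZ[C_2^n]$ in a direct factor of
$\QQ[C_2^n]$. So Lemmas \ref{le:projection} and \ref{le:cube} exclude
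$n\geq4$. The groups $C_2^n$ with $n\leq2$ satisfy (i).
\end{proof}

\section{Non-Abelian Groups}

Let $B$ be a finite product of non-commutative finite-dimensional simple
$\QQ$-algebras. It satisfies the \emph{Eichler condition} if no factor is a
totally definite quaternion algebra. We write $\nr$ for the reduced norm, with
values in the centre of $B$, and $B^1$ for the group of elements of reduced
norm $1$. A subscript $p$ now denotes $p$-adic completion.

Under the Eichler condition, $B^1$ is dense in the restricted product of the
groups $B_p^1$ over all primes $p$. This is the strong approximation theorem
of Eichler and Kneser; see \cite[Theorem 7.12]{pr}. Its use for constructing
units of group rings is well established, cf.\ \cite{mov}, and we do not claim
that the method of the next lemma is new.

\begin{lem}\label{le:eichler}
Let $\Lambda$ be an order in $C\times B$, where $C$ is commutative and $B$ is
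as above and satisfies the Eichler condition. If the image $\Lambda_C$ of
$\Lambda$ in $C$ is a $\GE_2$-ring, then so is $\Lambda$.
\end{lem}
\begin{proof}
We regard $B$ as an ideal of $C\times B$, with unit element $1_B$, and we
indicate components by the subscripts $C$ and $B$. Put $I:=\Lambda\cap B$. Let
$M$ be a maximal order of $B$ containing the image of $\Lambda$. Choose an
integer $n\geq2$ such that $nM\subset I$ and such that, for $p\nmid n$, the
ring $M_p$ is a product of full matrix rings over complete commutative
discrete valuation rings.

Let $g\in\GL_2(\Lambda)$ have first row $(a,b)$. We shall move this row by
$\E_2(\Lambda)$ until its first entry is a unit. Then $\Lambda(a,b)$ lies in
the orbit of $\Lambda(1,0)$. So $\PP(\Lambda)$ is connected, as required.

By hypothesis we may assume $g_C=\diag(u,1)$ with $u\in\Lambda_C^*$. In
particular
\begin{equation}\label{eq:row}
 a_C=u,\qquad b\in I.
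\end{equation}
This is preserved under right multiplication by $x(I)$ and $y(\Lambda)$. Let
$\nu$ be the reduced norm of $g_B$. It is a unit of the centre of $M$. Since
$B$ is semisimple, $g_B\in\diag(z_0,1)\E_2(B)$ for some $z_0\in B^*$, and
$\nr(z_0)=\nu$.

Our aim is to arrange that $b\in B^*$ and that, for every prime $p$,
\begin{equation}\label{eq:local}
 a_B+b\Lambda_p\ \text{ contains an element of reduced norm }\nu .
\end{equation}

(a) Let $p\mid n$. Since $\Lambda_p$ has stable rank $1$, right multiplication
by an element of $y(\Lambda_p)x(I_p)$ makes $g$ lower triangular. The diagonal
entries $a',v$ are then units of $\Lambda_p$, with $v-1\in I_p$ and
$\nr(a'_Bv_B)=\nu$. Multiplying further by $x(v-1)y(1)$ gives the first row
$(w_p,a'(v-1))$, where $w_p:=a'v$. One more factor from $x(I_p)$ turns this
row into $(w_p,n1_B)$.

The matrices used here have the same shape for all $p\mid n$. We approximate
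their entries simultaneously by elements of $\Lambda$ and $I$, respectively.
So we may assume
\begin{equation}\label{eq:close}
 a-w_p\in n^3M_p,\qquad b-n1_B\in n^3M_p\qquad\text{for all }p\mid n.
\end{equation}
Then $a_B,b\in B^*$. Moreover $b\in n1_B(1+n\Lambda_p)$, so that
$b\Lambda_p=n1_B\Lambda_p\supset n^2M_p$. Hence $w_p\in a+b\Lambda_p$, and
(\ref{eq:local}) holds for $p\mid n$.

(b) We may add to $b$ any element of $L:=n^3a_BM$ without affecting
(\ref{eq:row}) or (\ref{eq:close}). We claim that in this way we can achieve
$b\notin\fp M$ for every maximal ideal $\fp$ of the centre of $M$ with
$n\notin\fp$. In this step only such ideals $\fp$ are considered.

The simple factors of $B$ can be treated separately. So let $B$ be simple, and
let $\cO$ be the centre of $M$. Then $L$ is an $\cO$-lattice of rank at least
$4$. There are only finitely many $\fp$ with $b\in\fp M$. For these we have
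$L\not\subset\fp M$, because $a_BM+bM=M$. By the Chinese remainder theorem
there is an $l\in L$ which lies in none of these $\fp M$ and is linearly
independent of $b$ over $\cO$. Now $b$ and $l$ are linearly independent modulo
$\fp$ for all but finitely many $\fp$. For each exceptional $\fp$, at least
one of $b$ and $b+l$ is not in $\fp M$. A second use of the Chinese remainder
theorem gives a $\tau\in\cO$ such that $b+\tau l$ has the required property.

(c) Let $p\nmid n$. Then $b\Lambda_p=bM_p$, and we can work in one of the
matrix rings of which $M_p$ is the product. Choose $a'\in a_B+bM_p$
invertible. By (b), some entry $b_{ij}$ of $b$ is a unit. If $e_{ji}$ denotes
a matrix unit and $\tau$ a scalar, then
\[
 \det(a'+\tau\,b\,e_{ji}\,a')=(1+\tau b_{ij})\det a'.
\]
As $\tau$ varies, this takes every value in the valuation ring. So
(\ref{eq:local}) holds for $p\nmid n$, too.

(d) The elements described in (\ref{eq:local}) form a non-empty open subset of
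$z_0B_p^1$. For almost all $p$ this subset is $z_0(B_p^1\cap M_p)$. By strong
approximation there is a $z\in B$ with $\nr(z)=\nu$ and $z-a_B\in b\Lambda_p$
for all $p$. Hence $z=a_B+bs$ for some $s\in\Lambda$. The element $a+bs=(u,z)$
of $\Lambda$ acts on the lattice $\Lambda$ with determinant $\pm1$, since $u$
and $\nu$ are units. Thus it is a unit of $\Lambda$, and it is the first entry
of $(a,b)\,y(s)$.
\end{proof}

The \emph{binary polyhedral groups} are the non-abelian finite subgroups of
the multiplicative group of the real quaternions. They are the dicyclic groups
of order $4m$, $m\geq2$, and the binary tetrahedral, octahedral, and
icosahedral groups. Our results combine as follows.

\begin{thm}\label{th:main}
For a finite group $G$ consider the following statements:
\begin{enumerate}\itemsep0pt
\item $\ZZ G$ is a $\GE$-ring.
\item The projective line $\PP(\ZZ G)$ is connected.
\item Either $G/G'\cong C_2^3$, or every Sylow subgroup of $G/G'$ is cyclic or
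of the form $C_p\times C_{p^n}$.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent and imply {\rm(c)}. If $G$ has no
binary polyhedral quotient, then all three statements are equivalent.
\end{thm}
\begin{proof}
By Section \ref{se:prelim}, each of (a) and (b) says that $\ZZ G$ is a
$\GE_2$-ring. We have $\QQ G=\QQ[G/G']\times B$, where $B$ is the product of
the non-commutative simple factors. The image of $\ZZ G$ in the first factor
is $\ZZ[G/G']$. So (a) implies (c) by Lemma \ref{le:projection} and Theorem
\ref{th:abelian}.

The image of $G$ in a totally definite quaternion factor of $B$ spans that
factor, so it is a binary polyhedral group. Hence $B$ satisfies the Eichler
condition if $G$ has no such quotient. In this case (c) implies (a) by Theorem
\ref{th:abelian} and Lemma \ref{le:eichler}.
\end{proof}

\section{Examples}

\begin{exas}
\begin{enumerate}
\item
Binary polyhedral groups have even order. So Theorem \ref{th:main} decides the
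question for every group of odd order. It also shows that $\ZZ G$ is a
$\GE$-ring whenever $G$ is a finite simple, symmetric, or dihedral group.

\item
The ring $\ZZ[C_2^n]$ is a $\GE$-ring exactly for $n\leq3$. For $n\geq4$ it is
still a $\GE_k$-ring for every $k\geq3$, since its stable rank is at most $2$
and its group $\SK_1$ vanishes. Likewise $\ZZ[S_3^n]$ is a $\GE$-ring exactly
for $n\leq3$, because all simple factors of $\QQ[S_3^n]$ are matrix rings over
$\QQ$.

\item
Let $G$ be one of the abelian groups in Theorem \ref{th:abelian}. Then every
homomorphic image $R=\ZZ G/J$ is a $\GE$-ring. Indeed, a unimodular pair over
$R$ lifts to a unimodular triple $(a,b,j)$ over $\ZZ G$ with $j\in J$. By the
stable rank condition it then lifts to a unimodular pair, which
$\E_2(\ZZ G)$ moves to $(1,0)$. So $R$ is a $\GE_2$-ring of stable rank at
most $2$. For cyclic $G$ this is the theorem of Guyot \cite{guyot}.
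\end{enumerate}
\end{exas}

\begin{rem}
If $G$ has a binary polyhedral quotient, then strong approximation fails for
$B^1$, and the proof of Lemma \ref{le:eichler} does not apply. Condition (c)
of Theorem \ref{th:main} remains necessary. We do not determine which of these
groups give $\GE$-rings.
\end{rem}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{ados}
R.~C. Alperin, R.~K. Dennis, R.~Oliver, and M.~R. Stein.
$\SK_1$ of finite abelian groups, II.
\emph{Invent. Math.} 87 (1987), 253--302.

\bibitem{bgr}
M.~D. Baker, M.~Goerner, and A.~W. Reid.
All principal congruence link groups.
\emph{J. Algebra} 528 (2019), 497--504. arXiv:1802.01275.

\bibitem{bass}
H.~Bass. \emph{Algebraic $K$-Theory}. Benjamin, New York, 1968.

\bibitem{bms}
H.~Bass, J.~Milnor, and J.-P. Serre.
Solution of the congruence subgroup problem for $\SL_n$ ($n\geq3$) and
$\mathrm{Sp}_{2n}$ ($n\geq2$).
\emph{Publ. Math. IH\'ES} 33 (1967), 59--137.

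\bibitem{bh}
A.~Blunck and H.~Havlicek.
The connected components of the projective line over a ring.
\emph{Adv. Geom.} 1 (2001), 107--117.

\bibitem{cohn}
P.~M. Cohn. On the structure of the $\GL_2$ of a ring.
\emph{Publ. Math. IH\'ES} 30 (1966), 5--53.

\bibitem{dmv}
R.~K. Dennis, B.~A. Magurn, and L.~N. Vaserstein.
Generalized Euclidean group rings.
\emph{J. Reine Angew. Math.} 351 (1984), 113--128.

\bibitem{guyot}
L.~Guyot. On quotients of generalized Euclidean group rings.
arXiv:1604.08639.

\bibitem{hk}
B.~Host and B.~Kra. Nonconventional ergodic averages and nilmanifolds.
\emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{liehl}
B.~Liehl. On the group $\SL_2$ over orders of arithmetic type.
\emph{J. Reine Angew. Math.} 323 (1981), 153--171.

\bibitem{magurn}
B.~A. Magurn. Generalized euclidean group rings.
Amer. Math. Soc. meeting abstract 1095-19-68, 2013.

\bibitem{mov}
B.~A. Magurn, R.~Oliver, and L.~N. Vaserstein.
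Units in Whitehead groups of finite groups.
\emph{J. Algebra} 84 (1983), 324--360.

\bibitem{ms}
A.~W. Mason and W.~W. Stothers.
On subgroups of $\GL(n,A)$ which are generated by commutators.
\emph{Invent. Math.} 23 (1974), 327--346.

\bibitem{pr}
V.~Platonov and A.~Rapinchuk.
\emph{Algebraic Groups and Number Theory}. Academic Press, Boston, 1994.

\bibitem{vas}
L.~N. Vaserstein. The group $\SL_2$ over Dedekind rings of arithmetic type.
\emph{Mat. Sb.} 89 (1972), 313--322.

\end{thebibliography}
\end{document}
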